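\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\pmod}[1]{\,(\textup{mod}\,#1)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Gonek's conjecture on average]{Two thirds of Gonek's conjecture for Dirichlet $L$-functions on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalised Riemann hypothesis, we show that the sum of $|L'(\rho,\chi)|^{-2}$ over the zeros of $L(s,\chi)$ is at least two thirds of its conjectured size, on average over primitive characters of large conductor. For almost all prime moduli we obtain four sevenths with no average over the modulus. The earlier lower bounds, for the zeta function and for Dirichlet $L$-functions, reach at most one half.
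\end{abstract}

\maketitle

\section{Introduction}

For a primitive character $\chi$ modulo $q$, consider the sum
\[
J(\chi,T)=\sum_{0<\gamma\leqs T}\frac{1}{|L'(\rho,\chi)|^{2}}
\]
over the zeros $\rho=\frac12+i\gamma$ of $L(s,\chi)$. Sums of this kind govern the mean square of the partial sums of $\mu(n)\chi(n)$ (see \cite{Ng} for $q=1$). The generalised Riemann hypothesis for Dirichlet $L$-functions (GRH) is assumed throughout. If a multiple zero occurs in the sum we put $J(\chi,T)=+\infty$, so lower bounds need no simplicity hypothesis.

The expected behaviour is
\begin{equation}\label{conj}
J(\chi,T)\sim\frac{A_qT}{2\pi},\qquad A_q=\frac{6}{\pi^2}\prod_{p\mid q}\frac{p}{p+1}.
\end{equation}
For the zeta function the right hand side is $3T/\pi^3$. This case was conjectured by Gonek \cite{G2}, and Hughes, Keating and O'Connell \cite{HKO} arrived at the same constant from a random matrix model. The general form, uniformly for $q$ up to any fixed power of $T$ and also on average over $\chi$, was conjectured by Pearce-Crump \cite{PC}.

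Only lower bounds have been proved. For $q=1$ Gonek \cite{G1} obtained the right order of magnitude, and Milinovich and Ng \cite{MN} obtained one half of \eqref{conj}. They remark that they were unable to improve on this factor. Pearce-Crump \cite{PC} extended their result to all $q$ up to a fixed power of $T$ in the form
\begin{equation}\label{PC bound}
J(\chi,T)\geqs\Big(\frac{\log T}{\log qT^2}+o(1)\Big)\frac{A_qT}{2\pi},
\end{equation}
and deduced the same bound on average over $\chi$. (He also announces a refinement, which we have not seen.) The fraction in \eqref{PC bound} never exceeds one half, and it decays as the conductor grows. We show that on average over the conductor one can pass one half. Below, $\sum^*$ is a sum over primitive characters and $\phi^*(q)$ is their number.

\begin{thm}\label{main thm}
Assume GRH and fix $B,\eps>0$. If $Q$ is sufficiently large and $(\log Q)^4\leqs T\leqs Q^B$, then
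\[
\sum_{q\leqs Q}\ \sumstar_{\chi\pmod q}J(\chi,T)\geqs\Big(\frac{\log Q^2T}{\log Q^3T^2}-\eps\Big)\sum_{q\leqs Q}\phi^*(q)\frac{A_qT}{2\pi}.
\]
\end{thm}

The fraction here is larger than $1/2$ in the whole range, and it tends to $2/3$ when $T=Q^{o(1)}$. Taking $Q=T^{\eta}$ we also see that, for any fixed $\eta>0$ and all large $T$, some primitive character of conductor $q\leqs T^\eta$ satisfies
\[
J(\chi,T)\geqs\Big(\frac{1+2\eta}{2+3\eta}+o(1)\Big)\frac{A_qT}{2\pi}.
\]
At some cost in the constant, we can also treat almost all prime moduli individually.

\begin{thm}\label{prime thm}
Assume GRH. For each $\eps>0$ there is a $\delta>0$ with the following property. If $Q$ is sufficiently large and $(\log Q)^4\leqs T\leqs Q^{\delta}$, then
\[
\frac{1}{\phi^*(q)}\ \sumstar_{\chi\pmod q}J(\chi,T)\geqs\Big(\frac47-\eps\Big)\frac{3T}{\pi^3}
\]
for all but $O(Q^{1-\delta})$ primes $q\in(Q/2,Q]$.
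\end{thm}

These results fall short of the conjecture \eqref{conj}. We prove no upper bound, and we do not improve the constant for $\zeta(s)$ itself. A reason to expect that going further is hard is given at the end of this introduction.

The argument starts as in \cite{MN}, which in turn follows Rudnick and Soundararajan \cite{RS}. We compare $1/L'(\rho,\chi)$ with a multiple of
\[
M(s,\chi)=\sum_{n\leqs\xi}\frac{\mu(n)\chi(n)}{n^s}.
\]
From now on $Q$ is large and
\[
(\log Q)^4\leqs T\leqs Q^B,\qquad Q^{1/2}\leqs\xi\leqs Q^2T.
\]
Implied constants may depend on $B$, on the small parameters $\eps$ and $\delta$, and on fixed smooth weights. Let $\Phi$ be the smooth approximation to the indicator function of $[0,T]$ defined in \eqref{Phi} below. It satisfies $0\leqs\Phi\leqs1$, and its transform $\wh\Phi(u)=\int_{\mathbb R}\Phi(t)e^{-itu}dt$ has $\wh\Phi(0)\sim T$. Since $|x|^2\geqs2\lambda\Re(x\ol y)-\lambda^2|y|^2$ for real $\lambda$, we have
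\begin{equation}\label{basic}
J(\chi,T)\geqs2\lambda\Re S_1-\lambda^2S_2,
\end{equation}
where, for any $0<\tau_1<\tau_2\leqs T$,
\[
S_1=\sum_{\tau_1<\gamma<\tau_2}\Phi(\gamma)\frac{\ol{M(\rho,\chi)}}{L'(\rho,\chi)},\qquad
S_2=\sum_{\gamma}\Phi(\gamma)|M(\rho,\chi)|^2 .
\]
Both sums can be expressed through the bilinear forms
\begin{equation}\label{D}
\mc D_j(\chi,X)=\frac1{2\pi}\sum_{m\leqs X}\sum_{n\leqs\xi}\frac{\mu(m)\mu(n)(\log m)^j}{\sqrt{mn}}\chi(m)\ol\chi(n)\,\wh\Phi\Big(\log\frac mn\Big)
\end{equation}
with $j\in\{0,1\}$ and $X\in\{\xi,2\xi\}$.

\begin{prop}\label{S1 prop}
Let $\chi$ be primitive modulo $q$, where $3\leqs q\leqs Q$, and suppose that $J(\chi,T)$ is finite. Then there are $\tau_1\in[2,3]$ and $\tau_2\in[T-1,T]$ for which
\[
S_1=\mc D_0(\chi,2\xi)+O(\log Q).
\]
\end{prop}

\begin{prop}\label{S2 prop}
Let $\chi$ be primitive modulo $q$, where $3\leqs q\leqs Q$. Then, with an absolute constant $C_0$,
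\[
S_2\leqs(\log QT+C_0)\,\mc D_0(\chi,\xi)+2\Re\mc D_1(\chi,2\xi)+O(1).
\]
\end{prop}

We take $\lambda=1/\log(QT\xi)$ in \eqref{basic} and obtain
\begin{equation}\label{key}
J(\chi,T)\geqs2\lambda\Re\mc D_0(\chi,2\xi)-\lambda^2\big\{(\log QT+C_0)\mc D_0(\chi,\xi)+2\Re\mc D_1(\chi,2\xi)\big\}-O(1).
\end{equation}
This is trivially true when $J(\chi,T)$ is infinite. Let $\Delta_j(q)$ denote the contribution of the terms $m=n$ to \eqref{D}. It does not depend on $\chi$ or $X$, and we shall see in subsection \ref{diag sec} that, uniformly for $q\leqs Q$,
\begin{equation}\label{diag}
\Delta_j(q)=(1+o(1))\frac{A_qT}{2\pi}\,\frac{(\log\xi)^{j+1}}{j+1}.
\end{equation}
If each $\mc D_j$ is replaced by $\Delta_j(q)$, the right hand side of \eqref{key} becomes
\begin{equation}\label{fraction}
\big(2\lambda-\lambda^2\log QT\xi\big)(\log\xi)\frac{A_qT}{2\pi}+o(A_qT)
=\Big(\frac{\log\xi}{\log QT\xi}+o(1)\Big)\frac{A_qT}{2\pi}.
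\end{equation}
To pass one half we must therefore justify this replacement for polynomials longer than the analytic conductor $QT$. The next theorem does so for lengths almost up to $Q^2T$.

\begin{thm}\label{mean thm}
Assume GRH and let $W$ be a fixed smooth function with compact support in $(0,1)$. For $j\in\{0,1\}$ and $X\in\{\xi,2\xi\}$ we have
\[
\sum_qW\Big(\frac qQ\Big)\sumstar_{\chi\pmod q}\mc D_j(\chi,X)=\sum_qW\Big(\frac qQ\Big)\phi^*(q)\Delta_j(q)+O\big(Q^{1+\eps}(\xi T)^{1/2}\big).
\]
\end{thm}

To deduce Theorem \ref{main thm}, fix a small $\delta>0$, put $\xi=(Q^2T)^{1-\delta}$, and choose $0\leqs W\leqs1$ with $W=1$ on $[\delta,1-\delta]$. The error term in Theorem \ref{mean thm} is then $O(Q^{2-\delta/2}T)$. We also have $\sum_{q\leqs Q}\phi^*(q)A_q\asymp Q^2$, because $\phi^*(q)A_q/q$ is a constant times a non-negative multiplicative function equal to $1+O(1/p)$ at powers of $p$. Summing \eqref{key} and using \eqref{fraction} therefore gives
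\[
\sum_{q\leqs Q}\ \sumstar_{\chi\pmod q}J(\chi,T)\geqs\Big(\frac{\log Q^2T}{\log Q^3T^2}-\delta+o(1)\Big)\sum_qW\Big(\frac qQ\Big)\phi^*(q)\frac{A_qT}{2\pi}.
\]
Replacing $W$ by the indicator function of $(0,1]$ changes the last sum by a factor $1+O(\delta)$, with an absolute implied constant. Theorem \ref{main thm} follows on taking $\delta$ small.

\begin{rems}
${}$

$\bullet$ Theorem \ref{mean thm} is a form of the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS1}, and its proof uses their switch to the complementary divisor. Under GRH, polynomials of length $Q^{2-\eps}$ were treated in this way in \cite{CIS2} for M\"obius coefficients and in \cite{CLLR} for primes. We give a complete proof because we need the extra factor $T$ in the length.

$\bullet$ The transform $\wh\Phi$ is supported in $(-\log2,\log2)$. Because of this, the convolution of $\Lambda$ with the truncated M\"obius function that arises in $S_2$ is exactly $-\mu(m)\log m$ wherever it is needed. Thus only M\"obius sums occur, and principal characters produce no secondary main terms.
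\end{rems}

The fractions $1/2$ and $2/3$ have a simple explanation in a matrix model, which plays no part in the proofs. Let $N\leqs R$, and choose a set $S$ of $N$ distinct $R$th roots of unity with probability $R^{-N}|\mc V(S)|^2$, where $\mc V$ is the Vandermonde determinant. The case $R=2N$ is Tao's model \cite{Tao} for the Alternative Hypothesis; see also Lagarias and Rodgers \cite{LR}. Averaging $z^k$ over the $R$th roots of unity is the same as integrating it over the circle when $|k|<R$. So, by Weyl's integration formula, a symmetric Laurent polynomial with all exponents in $[N-R,R-N]$ has the same mean on $S$ as on the eigenvalues of a Haar unitary matrix. On the other hand, $P(z)=\prod_{w\in S}(z-w)$ satisfies $|\mc V(S)|=|P'(w)|\,|\mc V(S\setminus\{w\})|$ for $w\in S$, and so
\[
\mathbb E\sum_{w\in S}\frac1{|P'(w)|^2}=\frac{R-N+1}{R^N}\sum_{|S'|=N-1}|\mc V(S')|^2=\frac{R-N+1}{R}.
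\]
The same calculation for Haar measure gives $1$. If $N$ corresponds to $\log QT$ and $R-N$ to $\log\xi$, this is the fraction in \eqref{fraction}. Heuristically, then, no other use of mean values of length $\xi$ can give a better constant. In particular, passing one half for $\zeta(s)$ should require ruling out the Alternative Hypothesis.

Propositions \ref{S1 prop} and \ref{S2 prop} are proved in Sections \ref{S1 sec} and \ref{S2 sec}. Section \ref{mean sec} contains the proofs of \eqref{diag} and Theorem \ref{mean thm}, and Section \ref{prime sec} deals with prime moduli.

\section{Proof of Proposition \ref{S1 prop}}\label{S1 sec}

We begin with the weight. Let
\[
\kappa(z)=c_0\prod_{k\geqs1}\Big(\frac{\sin(z/10k^2)}{z/10k^2}\Big)^2,
\]
with $c_0>0$ chosen so that $\int_{\mathbb R}\kappa=1$. This is an entire function of exponential type at most $\pi^2/30<1/2$, and it is non-negative on $\mathbb R$. For $z=t+iy$ and $a>0$ we have $|\sin(az)/az|\leqs e^{a|y|}\min(1,1/a|t|)$. Using the second term of the minimum for $k\leqs\sqrt{|t|/20}$, we find that
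\[
\kappa(t+iy)\ll\exp(-c\sqrt{|t|})\qquad(|y|\leqs1)
\]
for some $c>0$. By the Paley--Wiener theorem, $\wh\kappa$ is smooth and supported in $[-\frac12,\frac12]$. Put $U=(\log Q)^3$ and define
\begin{equation}\label{Phi}
\Phi(z)=\int_U^{T-U}\kappa(z-v)\,dv .
\end{equation}
Then $0\leqs\Phi\leqs1$ on $\mathbb R$, and
\begin{equation}\label{Phi hat}
\wh\Phi(u)=\wh\kappa(u)\,\frac{e^{-iUu}-e^{-i(T-U)u}}{iu},\qquad\wh\Phi(0)=T-2U\sim T.
\end{equation}
In the strip $|y|\leqs1$ we have $\Phi(t+iy)\ll1$. Since $\sqrt U/\log Q\to\infty$, in this strip we also have, for every fixed $C$,
\begin{equation}\label{tail}
\Phi(t+iy)\ll_C Q^{-C}(1+|t|)^{-C}\qquad(t\leqs3\ \text{ or }\ t\geqs T-1).
\end{equation}
Write $\Psi(s)=\Phi(-i(s-\frac12))$, so that $\Psi(\frac12+it)=\Phi(t)$. Moving the contour to the half-line shows that
\begin{equation}\label{mellin}
\frac1{2\pi i}\int_{(3/2)}\Psi(s)\,m^{-s}n^{s-1}ds=\frac1{2\pi\sqrt{mn}}\,\wh\Phi\Big(\log\frac mn\Big).
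\end{equation}
Note that this vanishes if $n\leqs\xi$ and $m>2\xi$.

\subsection{Choosing the heights}
For $-1\leqs\sigma\leqs2$ and $2\leqs t\leqs T$, with $t$ not an ordinate, we have
\[
\frac{L'}{L}(s,\chi)=\sum_{|\gamma-t|<1}\frac1{s-\rho}+O(\log Q),
\]
and the sum has $O(\log Q)$ terms \cite[Chapter 16]{Da}. Integrating horizontally from $2+it$ gives
\[
\min_{-1\leqs\sigma\leqs2}\log|L(\sigma+it,\chi)|\geqs\sum_{|\gamma-t|<1}\log|t-\gamma|-O(\log Q).
\]
The mean of the right hand side over a unit interval is at least $-O(\log Q)$. Hence, as in \cite[Theorem 9.7]{T}, there are $\tau_1\in[2,3]$ and $\tau_2\in[T-1,T]$ such that
\begin{equation}\label{heights}
|L(\sigma+i\tau_k,\chi)|^{-1}\leqs Q^{O(1)}\qquad(-1\leqs\sigma\leqs2,\ k=1,2).
\end{equation}

\subsection{Computing $S_1$}
We integrate
\[
\frac{\Psi(s)M(1-s,\ol\chi)}{L(s,\chi)}
\]
around the rectangle $-\frac12\leqs\sigma\leqs\frac32$, $\tau_1\leqs t\leqs\tau_2$. The zeros inside are simple because $J(\chi,T)$ is finite, and $M(1-\rho,\ol\chi)=\ol{M(\rho,\chi)}$ by GRH. So the sum of the residues is $S_1$.

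The horizontal sides contribute $O(1)$, by \eqref{tail}, \eqref{heights} and the trivial bound $M(1-s,\ol\chi)\ll\xi^{3/2}$. On the left side we have $M(1-s,\ol\chi)\ll1$, while the functional equation and Stirling's formula give $1/L(s,\chi)\ll1/qt$. This side therefore contributes $O(\log Q)$. By \eqref{tail}, the right side may be extended to the whole line $\sigma=\frac32$ with an error $O(1)$. There we expand $1/L(s,\chi)$ in its Dirichlet series and apply \eqref{mellin} term by term. The result is $\mc D_0(\chi,2\xi)$, which proves the proposition.

\section{Proof of Proposition \ref{S2 prop}}\label{S2 sec}

Let $G(s)=\Psi(s)M(s,\chi)M(1-s,\ol\chi)$, so that $S_2=\sum_\rho G(\rho)$. This function is entire, decays rapidly in the strip $-\frac12\leqs\sigma\leqs\frac32$, and satisfies $G(1-\ol s)=\ol{G(s)}$. Let
\[
L^*(s)=\Big(\frac q\pi\Big)^{s/2}\Gamma\Big(\frac{s+\mathfrak a}2\Big)L(s,\chi)
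\]
be the completed $L$-function, where $\mathfrak a\in\{0,1\}$ is the parity of $\chi$, and let $F$ be its logarithmic derivative. The functional equation gives $F(1-\ol s)=-\ol{F(s)}$. By the residue theorem,
\[
S_2=\frac1{2\pi i}\Big(\int_{(3/2)}-\int_{(-1/2)}\Big)F(s)G(s)\,ds=2\Re\frac1{2\pi i}\int_{(3/2)}F(s)G(s)\,ds .
\]
We move the part coming from the gamma factor to the half-line. This gives $S_2=S_{21}+2\Re S_{22}$, where
\[
S_{21}=\frac1{2\pi}\int_{\mathbb R}\Phi(t)|M(\tfrac12+it,\chi)|^2\Big\{\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\mathfrak a+it}2\Big)\Big\}dt
\]
and
\[
S_{22}=\frac1{2\pi i}\int_{(3/2)}\frac{L'}{L}(s,\chi)G(s)\,ds .
\]

\subsection{Bounding $S_{21}$}
For $|t|\leqs T$ the expression in braces is at most $\log QT+C_0$, by Stirling's formula. The range $|t|>T$ contributes $O(1)$ by \eqref{tail}. Since $\Phi\geqs0$ and
\[
\frac1{2\pi}\int_{\mathbb R}\Phi(t)|M(\tfrac12+it,\chi)|^2dt=\mc D_0(\chi,\xi),
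\]
we conclude that $S_{21}\leqs(\log QT+C_0)\mc D_0(\chi,\xi)+O(1)$.

\subsection{Computing $S_{22}$}
The $m$th Dirichlet coefficient of $\frac{L'}L(s,\chi)M(s,\chi)$ is
\[
-\chi(m)\sum_{\substack{kl=m\\ l\leqs\xi}}\Lambda(k)\mu(l).
\]
By \eqref{mellin}, only $m\leqs2\xi$ contribute to $S_{22}$. For these $m$ the condition $l\leqs\xi$ is redundant, because $\Lambda(k)\neq0$ forces $k\geqs2$. As $\Lambda*\mu=-\mu\log$, the coefficient equals $\chi(m)\mu(m)\log m$. Hence $S_{22}=\mc D_1(\chi,2\xi)$, and the proposition is proved.

\section{Proof of Theorem \ref{mean thm}}\label{mean sec}

Fix $j$ and $X$. For $m\leqs X$ and $n\leqs\xi$ write
\[
c(m,n)=\frac{\mu(m)\mu(n)(\log m)^j}{2\pi\sqrt{mn}}\,\wh\Phi\Big(\log\frac mn\Big),
\]
and put $c(m,n)=0$ otherwise. When $(mn,q)=1$ we have
\begin{equation}\label{orth}
\sumstar_{\chi\pmod q}\chi(m)\ol\chi(n)=\sum_{\substack{dr=q\\ r\mid m-n}}\mu(d)\phi(r).
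\end{equation}
The terms $m=n$ give the main term of the theorem. The other terms give
\[
\mc E=\sum_{d,r}\mu(d)\phi(r)W\Big(\frac{dr}Q\Big)\sum_{\substack{m\equiv n\pmod r,\ m\neq n\\ (mn,dr)=1}}c(m,n).
\]
Let $D\geqs1$ be a parameter, at most a fixed power of $Q$. We write $\mc E=\mc E_1+\mc E_2$, where $\mc E_1$ contains the terms with $d>D$ and $\mc E_2$ those with $d\leqs D$.

\subsection{Computing the diagonal}\label{diag sec}
By definition,
\[
\Delta_j(q)=\frac{T-2U}{2\pi}\sum_{\substack{n\leqs\xi\\ (n,q)=1}}\frac{\mu(n)^2(\log n)^j}{n}.
\]
Write $\sum_{(n,q)=1}\mu(n)^2n^{-s}=\zeta(s)\sum_k\beta(k)k^{-s}$. The second factor is $\zeta(2s)^{-1}\prod_{p\mid q}(1+p^{-s})^{-1}$, so $\sum_k\beta(k)/k=A_q$ and
\[
\sum_k\frac{|\beta(k)|(1+\log k)}{k}\ll\frac q{\phi(q)}\Big(1+\sum_{p\mid q}\frac{\log p}{p-1}\Big)\ll(\log\log Q)^2 .
\]
For all $x\geqs1$ and $k\geqs1$ we have $\sum_{l\leqs x/k}1/l=\log x+O(1+\log k)$. Therefore
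\[
\sum_{\substack{n\leqs x\\ (n,q)=1}}\frac{\mu(n)^2}{n}=A_q\log x+O\big((\log\log Q)^2\big)\qquad(x\geqs1).
\]
Since $A_q\gg1/\log\log Q$, formula \eqref{diag} follows, using partial summation when $j=1$.

\subsection{M\"obius sums in progressions}
The following estimate is the only place in this section where GRH is used.

\begin{lem}\label{GRH lem}
Let $b,k,f$ be positive integers bounded by a fixed power of $Q$, with $f\mid k$. For all real $t$ and $t'$,
\[
\sum_{\substack{m\leqs X,\ n\leqs\xi\\ m\equiv n\pmod k\\ f\mid m,\ (mn,b)=1}}\frac{\mu(m)\mu(n)(\log m)^j}{m^{1/2+it}\,n^{1/2+it'}}\ll\frac{Q^\eps(1+|t|+|t'|)^\eps}{f}.
\]
\end{lem}

\begin{proof}
Let $\psi$ be any character to a modulus $l$. On GRH we have $1/L(s,\psi)\ll(l(1+|t|))^\eps$ for $\sigma\geqs\frac12+\eps$ (see \cite[Theorem 5.19]{IK}; the extra Euler factors of an imprimitive character cost $O(l^\eps)$). Perron's formula then gives
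\begin{equation}\label{mobius}
\sum_{n\leqs x}\frac{\mu(n)\psi(n)}{n^{1/2+it}}\ll\big(xl(1+|t|)\big)^\eps\qquad(x\geqs1).
\end{equation}

We sort the terms in the lemma according to $g=(m,k)=(n,k)$. We may suppose that $g$ is squarefree and coprime to $b$, and the condition $f\mid m$ is equivalent to $f\mid g$. Write $m=gm'$ and $n=gn'$. As $m$ and $n$ are squarefree, the remaining conditions are $(m'n',bk)=1$ and $m'\equiv n'\pmod{k/g}$. The terms with a given $g$ therefore sum to
\[
\frac{g^{-1-it-it'}}{\phi(k/g)}\sum_{\psi\pmod{k/g}}\ \sum_{\substack{m'\leqs X/g\\ (m',bk)=1}}\frac{\mu(m')\psi(m')(\log gm')^j}{m'^{\,1/2+it}}\sum_{\substack{n'\leqs\xi/g\\ (n',bk)=1}}\frac{\mu(n')\ol\psi(n')}{n'^{\,1/2+it'}}.
\]
We apply \eqref{mobius} with $l=bk$, removing the logarithm by partial summation. This shows that the last expression is $O(g^{-1}Q^\eps(1+|t|+|t'|)^\eps)$. There are $O(Q^\eps)$ values of $g$, and each is at least $f$.
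\end{proof}

Now insert $\wh\Phi(\log(m/n))=\int_{\mathbb R}\Phi(t)(m/n)^{-it}dt$ in $c(m,n)$ and use the lemma with $f=1$ and $t'=-t$. The terms $m=n$ contribute $O(TQ^\eps)$ trivially, so
\begin{equation}\label{progression}
\sum_{\substack{m\equiv n\pmod k,\ m\neq n\\ (mn,b)=1}}c(m,n)\ll TQ^\eps .
\end{equation}

\subsection{Bounding $\mc E_1$}
Applying \eqref{progression} with $k=r$ and $b=dr$ gives
\begin{equation}\label{E1}
\mc E_1\ll TQ^\eps\sum_{d>D}\ \sum_{r\leqs Q/d}r\ll\frac{Q^{2+\eps}T}{D}.
\end{equation}

\subsection{Bounding $\mc E_2$}
When $r\mid m-n$, the conditions $(mn,r)=1$ and $(m,r)=1$ are equivalent. We use
\[
\phi(r)\mathbf 1_{(m,r)=1}=r\sum_{a\mid r}\frac{\mu(a)}a\sum_{f\mid(m,r)}\mu(f)
\]
and pass to the complementary divisor $\ell=|m-n|/r$. The divisors $r$ of $m-n$ that are multiples of $[a,f]$ correspond exactly to the positive integers $\ell$ with $[a,f]\ell\mid m-n$. Thus
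\begin{equation}\label{switch}
\mc E_2=\sum_{d\leqs D}\ \sum_{a,f\leqs Q}\ \sum_{\ell\leqs2\xi}\frac{\mu(d)\mu(a)\mu(f)}{a\ell}\,\mc S(d,a,f,\ell),
\end{equation}
where, with $H=\ell Q/d$,
\[
\mc S(d,a,f,\ell)=\sum_{\substack{m\equiv n\pmod{[a,f]\ell}\\ f\mid m,\ (mn,d)=1}}c(m,n)\,|m-n|\,W\Big(\frac{|m-n|}H\Big).
\]
The condition $m\neq n$ has been dropped, since the summand vanishes when $m=n$.

It remains to separate $m$ and $n$. Fix a smooth function $V$ supported in $[-1,1]$ with $\sum_{\nu\in\mathbb Z}V(v-\nu)=1$. We split $\mc S$ using the factors $V(\log(n/N))$, where $N=e^\nu$ and $0\leqs\nu\leqs\log\xi+1$. For a given $N$ put
\[
\eta=\frac HN,\qquad v=\log\frac nN,\qquad w=\frac1\eta\log\frac mn .
\]
Then $|m-n|=Ne^v|e^{\eta w}-1|$, and \eqref{Phi hat} gives
\begin{equation}\label{kernel}
V(v)\,|m-n|\,W\Big(\frac{|m-n|}H\Big)\wh\Phi\Big(\log\frac mn\Big)=N K(v,w)\Big\{\Big(\frac mn\Big)^{-iU}-\Big(\frac mn\Big)^{-i(T-U)}\Big\},
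\end{equation}
where
\[
K(v,w)=e^vV(v)\,W\Big(e^v\frac{|e^{\eta w}-1|}{\eta}\Big)\frac{|e^{\eta w}-1|}{i\eta w}\,\wh\kappa(\eta w)
\]
and $K(v,0)=0$.

On the support of $K$ we have $|v|\leqs1$ and $|\eta w|\leqs\frac12$, so that $|e^{\eta w}-1|/\eta\asymp|w|$. Since $W$ has compact support in $(0,1)$, this forces $|w|\asymp1$. In particular $\eta\ll1$ unless $K$ vanishes identically. It follows that $K$ is smooth and supported in a fixed compact set, and that each of its partial derivatives is bounded uniformly in $\eta$. Fourier inversion now gives
\[
K(v,w)=\iint_{\mathbb R^2}\widetilde K(y,z)\Big(\frac nN\Big)^{-iy}\Big(\frac mn\Big)^{-iz/\eta}dy\,dz,\qquad\widetilde K(y,z)\ll(1+|y|+|z|)^{-4}.
\]

We insert this in \eqref{kernel} and apply Lemma \ref{GRH lem} with $k=[a,f]\ell$ and $b=d$. The quantities $T$ and $1/\eta$ are at most fixed powers of $Q$, so the piece of $\mc S$ belonging to $N$ is $O(NQ^\eps/f)$. Summing over $N$ gives $\mc S(d,a,f,\ell)\ll\xi Q^\eps/f$. The sums over $a$, $f$ and $\ell$ in \eqref{switch} are then harmonic, and so
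\begin{equation}\label{E2}
\mc E_2\ll D\xi Q^\eps .
\end{equation}
Finally we take $D=Q(T/\xi)^{1/2}$, which is at least $1$ because $\xi\leqs Q^2T$. Then \eqref{E1} and \eqref{E2} give $\mc E\ll Q^{1+\eps}(\xi T)^{1/2}$, as required.

\section{Proof of Theorem \ref{prime thm}}\label{prime sec}

Let $0<\delta<1/10$, suppose that $T\leqs Q^\delta$, and take $\xi=Q^{4/3-8\delta}$. We keep the notation $c(m,n)$ of the previous section and put
\[
\mc C(h)=\sum_{m-n=h}c(m,n),\qquad\mc R(q)=\sum_{\substack{h\neq0\\ q\mid h}}|\mc C(h)| .
\]

\subsection{Reduction to shifted sums}
Let $q\in(Q/2,Q]$ be prime, so that $\phi^*(q)=q-2$. By \eqref{orth},
\[
\sumstar_{\chi\pmod q}\mc D_j(\chi,X)=(q-2)\Delta_j(q)+(q-1)\sum_{\substack{m\equiv n\pmod q\\ m\neq n,\ q\nmid mn}}c(m,n)-\sum_{\substack{m\neq n\\ q\nmid mn}}c(m,n).
\]
The last sum is $O(TQ^\eps)$ by \eqref{progression}. If we drop the condition $q\nmid mn$ from the first sum, the new terms have both $m$ and $n$ divisible by $q$. In absolute value they total $O(T\xi q^{-2}\log Q)$. Hence
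\begin{equation}\label{single}
\frac1{\phi^*(q)}\ \sumstar_{\chi\pmod q}\mc D_j(\chi,X)=\Delta_j(q)+O\big(\mc R(q)+TQ^{-1/2}\big).
\end{equation}

\subsection{Bounding $\mc R(q)$ on average}
Baker and Harman \cite{BH} proved that GRH implies
\[
\max_{\alpha\in\mathbb R}\Big|\sum_{n\leqs x}\mu(n)e^{2\pi in\alpha}\Big|\ll x^{3/4+\eps}.
\]
By partial summation,
\begin{equation}\label{BH}
\max_{\alpha\in\mathbb R}\Big|\sum_{n\leqs\xi}\frac{\mu(n)e^{2\pi in\alpha}}{n^{1/2-it}}\Big|\ll(1+|t|)\,\xi^{1/4+\eps}.
\end{equation}
We have $\mc C(h)=\frac1{2\pi}\int_{\mathbb R}\Phi(t)\mc C_t(h)\,dt$, where
\[
\mc C_t(h)=\sum_{\substack{m\leqs X,\ n\leqs\xi\\ m-n=h}}\frac{\mu(m)(\log m)^j}{m^{1/2+it}}\,\frac{\mu(n)}{n^{1/2-it}} .
\]
The numbers $\mc C_t(h)$ are the Fourier coefficients of a product of two trigonometric polynomials. We bound the second polynomial by \eqref{BH} and use Parseval's identity to get
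\[
\sum_h|\mc C_t(h)|^2\ll(1+|t|)^2\xi^{1/2+\eps}\sum_{m\leqs X}\frac{(\log m)^{2j}}m .
\]
Only $|h|\leqs2\xi$ occur, so the Cauchy--Schwarz inequality and an integration over $t$ give
\[
\sum_h|\mc C(h)|\ll T^2\xi^{3/4+\eps}\ll TQ^{1-4\delta}.
\]
A non-zero integer $h$ with $|h|\leqs2\xi$ has at most one prime factor exceeding $Q/2$. The sum of $\mc R(q)$ over primes $q\in(Q/2,Q]$ is therefore also $O(TQ^{1-4\delta})$. Consequently $\mc R(q)\leqs TQ^{-\delta}$ for all but $O(Q^{1-3\delta})$ of these primes.

We discard the exceptional primes for each of the three pairs $(j,X)$ occurring in \eqref{key}. For any remaining prime $q$, we average \eqref{key} over $\chi$ and use \eqref{single} and \eqref{fraction}. Since $A_q\sim6/\pi^2$, this gives
\[
\frac1{\phi^*(q)}\ \sumstar_{\chi\pmod q}J(\chi,T)\geqs\Big(\frac{4/3-8\delta}{7/3-7\delta}+o(1)\Big)\frac{3T}{\pi^3}.
\]
The fraction tends to $4/7$ as $\delta\to0$, and Theorem \ref{prime thm} is proved.

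\begin{thebibliography}{99}

\bibitem{BH} R. C. Baker and G. Harman, \emph{Exponential sums formed with the M\"obius function}, J. London Math. Soc. (2) \textbf{43} (1991), 193--198.

\bibitem{CLLR} V. Chandee, Y. Lee, S.-C. Liu and M. Radziwi\l\l, \emph{Simple zeros of primitive Dirichlet $L$-functions and the asymptotic large sieve}, Q. J. Math. \textbf{65} (2014), 63--87.

\bibitem{CIS1} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem{CIS2} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Small gaps between zeros of twisted $L$-functions}, Acta Arith. \textbf{155} (2012), 353--371.

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{G1} S. M. Gonek, \emph{On negative moments of the Riemann zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem{G2} S. M. Gonek, \emph{The second moment of the reciprocal of the Riemann zeta-function and its derivative}, lecture at MSRI, Berkeley, 1999.

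\bibitem{HKO} C. P. Hughes, J. P. Keating and N. O'Connell, \emph{Random matrix theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2611--2627.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the Alternative Hypothesis}, Q. J. Math. \textbf{71} (2020), 257--280.

\bibitem{MN} M. B. Milinovich and N. Ng, \emph{A note on a conjecture of Gonek}, Funct. Approx. Comment. Math. \textbf{46} (2012), 177--187.

\bibitem{Ng} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389.

\bibitem{PC} A. Pearce-Crump, \emph{Negative discrete second moments of Dirichlet $L$-functions}, arXiv:2606.25094.

\bibitem{RS} Z. Rudnick and K. Soundararajan, \emph{Lower bounds for moments of $L$-functions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 6837--6838.

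\bibitem{Tao} T. Tao, \emph{The alternative hypothesis for unitary matrices}, What's new (blog), 2019.

\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
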